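\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The algebra of the cyclic Baxter $Q$-operators:\\
all relations and irreducible representations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the algebra generated by the Baxter $Q$-operators built from
cyclic representations of the six-vertex Yang--Baxter algebra at a root
of unity. Belavin, Odesskii and Usmanov found linear and quadratic
relations among these operators. We find all relations that hold on
chains of every length. The algebra turns out to be the algebra of a
monoid of $2\times2$ matrix polynomials with additional data. The known
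relations and one discrete symmetry imply all the others if a common
factor may be cancelled. Without cancellation no list of relations of
bounded degree is complete. We also classify the irreducible
finite-dimensional representations that depend algebraically on the
parameters.
\end{abstract}

\section*{Introduction.}

The $Q$-operator goes back to Baxter \cite{Bax72}. For the six-vertex
model at an $N$-th root of unity, Bazhanov and Stroganov \cite{BS}
obtained it as a trace over an $N$-dimensional cyclic representation.
Such traces depend on several continuous parameters and in general do
not commute with each other.

Tarasov \cite{Tar92,Tar93} proved that a generic irreducible cyclic
representation of the algebra of monodromy matrices is determined by the
values of the central elements and is a tensor product of $L$-operators.

Belavin, Odesskii and Usmanov \cite{BOU} constructed two elementary
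intertwiners $G$ and $F$ for parameters that need not lie on the chiral
Potts curve. From them they deduced a list of linear and quadratic
relations among the $Q$-operators. They proposed to study the
finite-dimensional representations of the algebra defined by this list.
Odesskii \cite{Od} interpreted the accompanying change of parameters as a
refactorization of a generic matrix polynomial.

Functional relations and factorizations for operators of this kind were
later obtained in \cite{Korff,Bax04,MLP,Weston}. Recently Vernier, Miao
and Yamazaki \cite{VMY} derived the Onsager symmetry of the XXZ chain from
quadratic relations among them. All these papers produce particular
relations. To our knowledge neither the full set of relations nor the
representations of the abstract algebra have been determined.

In this work we solve both problems, for every $N\ge2$ and all nonzero
values of the parameters. We attach to a product of $Q$-operators an
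explicit invariant. Products with the same invariant are equal, and
products with different invariants are linearly independent (Theorem
\ref{t1}). The relations of \cite{BOU} and one more symmetry generate all
relations up to cancellation (Theorem \ref{t2}). Without cancellation one
needs new relations in every even degree (Theorem \ref{t3}). The
irreducible algebraic representations are, up to explicit scalar factors,
tensor products of evaluation representations of a loop group (Theorem
\ref{t4}).

The paper is arranged as follows. In Section 1 we fix the notation and
define the invariant. In Section 2 we recall the elementary relations. In
Section 3 we describe the algebra of the $Q$-operators. In Section 4 we
translate the problem into the language of factorizations of matrix
polynomials, and in Section 5 we use it to prove the statements of
Section 3. In Section 6 we classify the representations. Section 7 lists
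some remaining questions. The longer arguments are given in the
Appendices.

\section{Cyclic representations and the $Q$-operators.}

Let $\omega$ be a primitive $N$-th root of unity, $N\ge2$. The operators
$X,Z$ act in $\C^N$ and satisfy $ZX=\omega XZ$, $X^N=Z^N=1$. For
$p=(a,b,c,d)\in(\C^*)^4$ we put
$$
M(p)=\begin{pmatrix}c&-ub\\-a&d\end{pmatrix},\qquad
\bar M(p)=\begin{pmatrix}c&ua\\b&d\end{pmatrix}.
$$
Both matrices have the determinant $cd-uab$. The cyclic $L$-operator of
\cite{BS,Tar92,BOU} is
\begin{align}
L(u,p_1,p_2)&=\diag(1,X^{-1})\,M(p_1)\,\diag(Z,1)\,\bar M(p_2)\,\diag(1,X)
\notag\\
&=\begin{pmatrix}
c_1c_2Z-b_1b_2u&-u(b_1d_2-c_1a_2Z)X\\
X^{-1}(d_1b_2-a_1c_2Z)&d_1d_2-a_1a_2\omega uZ
\end{pmatrix}.\label{L}
\end{align}
It satisfies
\begin{equation}
\check R(u/u')\,L(u)\otimes L(u')=L(u')\otimes L(u)\,\check R(u/u'),
\qquad \check R(1)=1.\label{RLL}
\end{equation}
Here $(L\otimes L')_{ik,jl}=L_{ij}L'_{kl}$, and $\check R$ is the
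six-vertex $R$-matrix multiplied by the permutation. It is a polynomial in
its argument.

A pair $(p_1,p_2)$ will be called a {\it letter}, and a sequence
$w=(p_1,\dots,p_{2n})$ a {\it word} of length $n$. Words of a given length
form an algebraic torus, and ``generic'' refers to its Zariski topology.
The monodromy matrix
$$
L_w(u)=L_1(u,p_1,p_2)\cdots L_n(u,p_{2n-1},p_{2n})
=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix}
$$
acts in $V_w=(\C^N)^{\otimes n}$ and satisfies (\ref{RLL}). On the
homogeneous chain $(\C^2)^{\otimes k}$ it defines the operator
\begin{equation}
Q_k(w;u)_{i_1\dots i_k}^{j_1\dots j_k}
=\tr_{V_w}\,(L_w)_{i_1j_1}(u)\cdots(L_w)_{i_kj_k}(u).\label{Q}
\end{equation}
For a letter this is the $Q$-operator of \cite{BOU}. For a word it is the
product of the $Q$-operators of its letters. We write $Q(w)$ for the whole
family of operators (\ref{Q}), $k\ge1$, $u\in\C$.

We set $M_i=M(p_i)$ for odd $i$ and $M_i=\bar M(p_i)$ for even $i$. Let
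$m_i(v)$ be obtained from $M_i$ by replacing $a_i,b_i,c_i,d_i$ with their
$N$-th powers and $u$ with $v$. The {\it invariant} of the word is
$\Phi(w)=(m,\Delta,\beta,\delta)$, where
\begin{equation}
m(v)=m_1\cdots m_{2n},\quad
\Delta(u)=\prod_{i=1}^{2n}(c_id_i-ua_ib_i),\quad
\beta=\prod_{i=1}^{2n}b_i,\quad \delta=\prod_{i=1}^{2n}d_i.\label{Phi}
\end{equation}
The zeros $x_i=c_id_i/(a_ib_i)$ of $\Delta$ are the {\it roots} of the
word.

These are the central data of Tarasov \cite{Tar92,Tar93}. Namely
(see also Appendix \ref{appA}),
\begin{equation}
\begin{gathered}
\prod_{j=0}^{N-1}(L_w)_{kl}(\omega^ju)=m_{kl}(u^N),\qquad
A(u)=\beta(-u)^n+\dots,\qquad D(0)=\delta,\\
D(u)A(u/\omega)-C(u)B(u/\omega)=\Delta(u)\,Z_1\cdots Z_n .
\end{gathered}\label{centre}
\end{equation}

\section{The elementary relations.}

We consider three kinds of moves on words.

{\bf I. The gauge move} at a position $i$, $1\le i<2n$:
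$$
M_i\to M_it,\qquad M_{i+1}\to t^{-1}M_{i+1},
$$
where $t$ is a constant invertible diagonal matrix. By (\ref{L}) it does
not change $L_w$.

{\bf II. The exchange} at a position $i$, $1\le i<2n$:
\begin{equation}
p_i'=(a_{i+1},b_{i+1},\Lambda c_{i+1},\Lambda^{-1}d_{i+1}),\qquad
p_{i+1}'=(a_i,b_i,\Lambda^{-1}c_i,\Lambda d_i).\label{ex}
\end{equation}
Here $\Lambda$ is any nonzero solution of
\begin{equation}
\Lambda^N\psi_i=\phi_i,\label{Lam}
\end{equation}
$$
\begin{array}{lll}
\phi_i=b_i^Nd_{i+1}^N-c_i^Na_{i+1}^N,&
\psi_i=d_i^Nb_{i+1}^N-a_i^Nc_{i+1}^N&\quad(i\text{ odd}),\\[1mm]
\phi_i=c_i^Nb_{i+1}^N-a_i^Nd_{i+1}^N,&
\psi_i=b_i^Nc_{i+1}^N-d_i^Na_{i+1}^N&\quad(i\text{ even}).
\end{array}
$$

{\bf III. The shift} $(a_i,c_i)\to(\omega a_i,\omega c_i)$ for an odd $i$.
It replaces $Z$ by $\omega Z=X^{-1}ZX$ in one factor.

The off-diagonal entries of $m_im_{i+1}$ are $-v\phi_i$ and $\psi_i$. For
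arbitrary $\Lambda$ the substitution (\ref{ex}) keeps the diagonal entries
and replaces $\phi_i,\psi_i$ by $\Lambda^N\psi_i,\Lambda^{-N}\phi_i$. So
(\ref{Lam}) says exactly that $m_im_{i+1}$ is preserved. Repeating the
exchange with the same $\Lambda$ restores the word. We see that moves I and
II preserve $\Phi$, while move III multiplies $\Delta$ by $\omega$ and
preserves $m,\beta,\delta$.

It is proved in \cite[Section 5]{BOU} that for $\phi_i\psi_i\ne0$ the
exchange replaces $L_w$ by a conjugate matrix. The intertwiner is $G(Z)$
for odd $i$. For even $i$ it is $F(Y)$, where $Y=X_jX_{j+1}^{-1}$,
$j=i/2$. They are determined by
$$
\frac{G(Z)}{G(Z/\omega)}=\Lambda\,
\frac{d_ib_{i+1}-a_ic_{i+1}Z}{b_id_{i+1}-c_ia_{i+1}Z},\qquad
\frac{F(Y)}{F(Y/\omega)}=\Lambda^{-1}\,
\frac{c_ib_{i+1}-a_id_{i+1}Y}{b_ic_{i+1}-d_ia_{i+1}Y}.
$$
We also allow $\phi_i=\psi_i=0$. This is a limiting case. Indeed, $\phi_i$
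is squarefree and prime to $\psi_i$, so by Eisenstein's criterion the
hypersurface (\ref{Lam}) is irreducible.

Let $\tau_w$ be the character of $V_w$. It assigns to each noncommutative
polynomial in the coefficients of $A,B,C,D$ its trace in $V_w$. Its values
are polynomials in $w$. Hence all three moves preserve $\tau_w$, and in
particular $Q(w)$.

{\bf Note.} The list in \cite[Section 6]{BOU} consists of the moves I and
II and of two relations which state that $Q_k$ is homogeneous of degree
$k$ in $p_1$ and in $p_2$. These two depend on $k$, and we return to them
in Section 6. Move III is an evident symmetry, but it does not follow from
that list. The one-dimensional representation
$(p_1,p_2)\mapsto a_1a_2(b_1b_2)^{k-1}$ obeys the list and violates III.

\section{The algebra of the $Q$-operators.}

Let $\cal Q$ be the linear span of all $Q(w)$, including the identity,
which corresponds to the empty word. It is a quotient of the free algebra
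generated by the letters. A {\it relation} is a linear combination
$\sum\lambda_ww$ such that $\sum\lambda_wQ_k(w;u)=0$ for all $k$ and $u$.

The map $\Phi$ is multiplicative and takes values in the following group
$\Gamma$. Its elements are the quadruples
$(m,\Delta,\beta,\delta)\in GL_2(\C(v))\times\C(u)^*\times\C^*\times\C^*$
such that, for some integer $n$ called the length,
\begin{itemize}
\item $m(0)$ exists, is invertible and lower triangular, and its $(2,2)$
entry is $\delta^N$;
\item the limit of $(-v)^{-n}m(v)$ at infinity exists, is invertible and
upper triangular, and its $(1,1)$ entry is $\beta^N$;
\item $\det m(u^N)=\prod_{j=0}^{N-1}\Delta(\omega^ju)$.
\end{itemize}
The multiplication is componentwise. We call an element {\it polynomial} if
$m$ and $\Delta$ are polynomials. Let $[w]$ be the class of $\Phi(w)$
modulo the central subgroup generated by $(1,\omega,1,1)$.

\begin{theorem}\label{t1}
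$Q(w)=Q(w')$ if and only if $[w]=[w']$. The operators $Q(w)$ with
different $[w]$ are linearly independent. Thus $\cal Q$ is the monoid
algebra of the monoid of classes $[w]$.
\end{theorem}

\begin{theorem}\label{t2}
Let $w,w'$ be words of length $n\ge1$ with $\Phi(w)=\Phi(w')$, and let
$r\ge n$. For a generic word $g$ of length $r$, the words $wg$ and $w'g$
are connected by the moves I and II.
\end{theorem}

These two theorems show that a linear combination $y$ of words is a
relation if and only if, for some word $g$, the product $yg$ lies in the
ideal generated by the moves I--III. The factor $g$ cannot be dropped.

\begin{theorem}\label{t3}
For every even $n\ge2$ there is a relation $w-w'$ of degree $n$ which does
not lie in the ideal generated by the moves I--III and all relations of
smaller degree. In particular, the relations of $\cal Q$ are not generated
in bounded degree.
\end{theorem}

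{\bf Note.} The proof of Theorem \ref{t1} shows that $V_w$ and $V_{w'}$
have the same composition factors if $[w]=[w']$, and no common factor
otherwise. For generic words this is contained in \cite{Tar92,Tar93}. Here
we need it for all words, including reducible $V_w$ and multiple roots. We
also have to show that the {\it homogeneous} chains distinguish the
representations, although they use only one value of $u$ at a time.

\section{Factorizations of matrix polynomials.}

We describe the factorizations $m=m_1\cdots m_{2n}$ by chains of
submodules, in the spirit of Ore \cite{Ore}. The generic case is treated in
\cite{Od}. The lemmas of this section are proved in Appendix \ref{appB}.

We identify $\C[v]^2$ with $\C[z]$, $z^2=v$, by sending the standard basis
to $1,z$. A polynomial matrix $m$ is {\it admissible of degree $j$} if
$m\cdot1$ and $z^{-1}(m\cdot z)$ are polynomials in $z$ of degree exactly
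$j$ with nonzero constant terms. The admissible matrices of degree $0$ are
the invertible diagonal ones. Those of degree $1$ are exactly the possible
matrices $m_i$, for either parity of $i$. The matrix of a polynomial
element of $\Gamma$ of length $n$ is admissible of degree $2n$.

A {\it lattice} is a $\C[v]$-submodule $E\subset\C[z]$ of finite
codimension such that $v$ is invertible on $\C[z]/E$. Let $P_j$ be the
space of polynomials in $z$ of degree less than $j$. A lattice of
codimension $j$ is {\it good} if
$$
E\cap P_j=E\cap zP_j=0 .
$$

\begin{lemma}\label{l1}
A lattice of codimension $j$ is good if and only if it equals $m\C[z]$
with $m$ admissible of degree $j$. This $m$ is unique up to a constant
diagonal factor on the right. If $m$ is admissible and $E$ is a lattice,
then $mE$ is good if and only if $E$ is good.
\end{lemma}

Fix a lattice $E$ and points $\eta_1,\dots,\eta_i\in\C^*$, not necessarily
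distinct. Consider the chains $E=E^0\supset E^1\supset\dots\supset E^i$ in
which $E^{s-1}/E^s$ is one-dimensional and $v$ acts on it as $\eta_s$. They
form an iterated ${\mathbb P}^1$-bundle, hence an irreducible variety.

\begin{lemma}\label{l2}
If $E$ is good, or if $i$ is at least the codimension of $E$, then $E^i$ is
good for a generic chain.
\end{lemma}

Let $\gamma=(m,\Delta,\beta,\delta)$ be polynomial of length $n\ge1$. A
{\it flag} for $\gamma$ is a chain of lattices
$$
\C[z]=E_0\supset E_1\supset\dots\supset E_{2n}=m\C[z]
$$
together with an ordering $x_1,\dots,x_{2n}$ of the zeros of $\Delta$, such
that $E_{i-1}/E_i$ is one-dimensional and $v$ acts on it as $x_i^N$. Flags
exist, because the eigenvalues of $v$ on $\C[z]/m\C[z]$ are the zeros of
$\det m$. A flag is good if all its lattices are good. Every word has the
good flag $E_i=m_1\cdots m_i\C[z]$.

A {\it step} at the position $i$ transposes $x_i$ and $x_{i+1}$ and
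replaces $E_i$ by any lattice for which the result is again a flag. If
$x_i^N\ne x_{i+1}^N$, the new lattice is unique. If $x_i^N=x_{i+1}^N$, one
may keep $E_i$.

\begin{lemma}\label{l3}
\begin{itemize}
\item[(a)] Any two flags for $\gamma$ are connected by steps.
\item[(b)] Every good flag for $\gamma$ is the flag of a word $w$ with
$\Phi(w)=\gamma$.
\item[(c)] If a step turns the flag of a word into a good flag, then this
step is produced by an exchange.
\item[(d)] Let two words have the same invariant and the same flag. Suppose
that at every position some step turns this flag into a good one. Then the
words are connected by the moves I and II.
\end{itemize}
\end{lemma}

The flags in (a) need not be good. This is the only obstacle to connecting
two words, and an extra factor removes it.

Let $\gamma$ be polynomial of length $n\ge0$, and let $g$ be a word of
length $r\ge\max(n,1)$, with the matrix $m_g$ and the roots
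$y_1,\dots,y_{2r}$. We assume that the points $\eta_s=y_s^N$ are distinct
and are not zeros of $\det m$. Let $\ell_s\subset\C^2$ be the image of
$(mm_g)(\eta_s)$. It is a line. For a lattice $E\supset m\C[z]$ and a subset
$I$ of $I_0=\{1,\dots,2r\}$ we put
$$
E(I)=\{f\in E:\ f(\eta_s)\in\ell_s\text{ for }s\in I\},
$$
where $f$ is regarded as an element of $\C[v]^2$.

\begin{lemma}\label{l4}
Let a finite family of lattices $E\supset m\C[z]$ be given. For generic $g$
all the lattices $E(I_0)$ are good, and all $E(I)$ are good whenever $E$ is
good.
\end{lemma}

\section{The relations in the general case.}

\subsection{Completeness of the elementary relations.}

We prove Theorem \ref{t2}. Let $E_i$ and $E_i'$ be the lattices of $w$ and
$w'$. By Lemma \ref{l3}(a) the two flags are connected by a sequence of
steps. We form the family of all lattices that occur in this sequence. For
each position we add the lattice given by one step from the flag of $w'$.
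We choose $g$ by Lemma \ref{l4}.

The flag of $wg$ is
$$
E_0\supset\dots\supset E_{2n}\supset E_{2n}(\{1\})\supset\dots\supset
E_{2n}(I_0).
$$
We move the roots $y_1,\dots,y_{2r}$ to the left, one after another. Only
the lattices $E_i(I)$ occur, and they are good. By Lemma \ref{l3}(c),
exchanges take $wg$ to a word with the flag
\begin{equation}
E_0\supset E_0(\{1\})\supset\dots\supset E_0(I_0)\supset E_1(I_0)\supset
\dots\supset E_{2n}(I_0).\label{flag}
\end{equation}
Now we perform the chosen sequence of steps in the second half of
(\ref{flag}), with each $E$ replaced by the good lattice $E(I_0)$. We
arrive at the flag (\ref{flag}) with $E_i'$ in place of $E_i$ and with the
roots of $w'$ in their order.

The same flag is reached from $w'g$ by moving the $y_s$ to the left. At
every position it admits a step to a good flag. The new lattice is some
$E_0(I)$ in the first half, $E_1'(I_0\setminus\{2r\})$ at the junction, and
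some $E(I_0)$ from our family in the second half. Lemma \ref{l3}(d)
finishes the proof.

\subsection{Equal and independent products.}

We prove Theorem \ref{t1}. Let $[w]=[w']$, $n\ge1$. After applying move III
we may assume that $\Phi(w)=\Phi(w')$. By Theorem \ref{t2},
$\tau_{wg}=\tau_{w'g}$ for generic $g$ of length $n$. Both sides are
polynomial in $g$, so we may put $a_i=b_i=0$, $c_i=d_i=1$ in $g$. Then
$L_g=\diag(Z_1\cdots Z_n,1)$. Hence $L_{wg}$ is the direct sum of the
matrices
$$
L_w(u)\,\diag(\omega^j,1),\qquad j=0,\dots,N-1,
$$
each taken $N^{n-1}$ times, and the same holds for $w'$. On the $j$-th
summand the coefficient of $(-u)^n$ in $A(u)$ is the scalar
$\omega^j\beta$, both for $w$ and for $w'$. A suitable polynomial in this
coefficient projects onto the summands with $j=0$. Inserting it under the
trace we get $\tau_w=\tau_{w'}$, so $Q(w)=Q(w')$.

For the independence we use the following fact. It is proved in Appendix
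\ref{appC} and holds for any $R$-matrix that is analytic at $1$ with
$\check R(1)=1$.

\begin{proposition}\label{p1}
Let $L(u)$ be a polynomial solution of (\ref{RLL}) in a finite-dimensional
space $U$ which is irreducible under all its coefficients. Let $L(u_0)$ be
invertible, $u_0\ne0$. Then $U$ is irreducible under the entries of
$L(u_0)$ alone. If $\tilde L$ is another polynomial solution in $U$ with
$\tilde L(u_0)=L(u_0)$, then $\tilde L(u)=f(u)L(u)$ for a scalar rational
function $f$.
\end{proposition}

Take finitely many words with different classes. Let $U_1,\dots,U_s$ be the
non-isomorphic composition factors of their spaces $V_w$. By
(\ref{centre}), any composition factor of $V_w$ determines $n$, $m$,
$\beta$, $\delta$, and $\Delta$ up to a power of $\omega$. So different
classes have no common factor. By (\ref{L}), $L(u)$ is invertible on all
$U_i$ outside a finite set of $u$.

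Suppose that $U_i$ and $U_j$, $i\ne j$, are isomorphic as modules over the
entries of $L(u_0)$, where $u_0\ne0$ is outside this set. By Proposition
\ref{p1}, $U_j$ is isomorphic to $U_i$ with $L$ multiplied by a function
$f\not\equiv1$ such that $f(u_0)=1$. Taking determinants, we see that
$f^{2\dim U_i}$ is fixed by $i$ and $j$. So there are only finitely many
such $f$, and only finitely many such $u_0$.

For any other $u_0$ the entries of $L(u_0)$ act on the $U_i$ by pairwise
non-isomorphic irreducible representations. Therefore they generate
$\bigoplus\End U_i$. Products of positive length are enough, since by the
Cayley--Hamilton theorem the identity is a polynomial in $L(u_0)$ without
constant term. Hence the traces of such products over $U_1,\dots,U_s$ are
linearly independent. Each $Q(w)$ is a sum of these traces, and different
classes involve disjoint sets of them. The theorem is proved.

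\subsection{Relations of high degree.}

We prove Theorem \ref{t3}. Let $n=2h$. The idea is to surround a large
block of bad lattices by good ones, as happens with the blocks of a Pad\'e
table \cite{Gragg}.

Take $x,y\in\C^*$ such that $\xi=x^N$, $\eta=y^N$ and $1$ are distinct. The
lattice
$$
H=\C[v]+z(v-1)^h\C[v]
$$
has codimension $h$. A sublattice of codimension $l$ in $H$ contains a
polynomial in $v$ of degree $l$, namely the characteristic polynomial of
$v$ on the quotient. If $l<h$, this polynomial lies in $P_{h+l}$, so the
sublattice is not good.

We choose two generic chains $H=A_0^\pm\supset\dots\supset A_h^\pm$ with all
points equal to $\xi$, and two generic chains $B_s^\pm$ with all points
equal to $\eta$. By Lemma \ref{l2} and the last remark, $A_s^\pm\cap B_t^\pm$
is good exactly when $s+t\ge h$, for any choice of the signs. For
$0\le s\le h$ put
$$
A_s=(v-\xi)^hA_s^+,\qquad A_{-s}=(v-\xi)^{h-s}A_s^-,
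$$
and define $B_{\pm s}$ in the same way. Then
$A_{-h}\supset\dots\supset A_h$ is a chain with one-dimensional quotients.
Since the chains are generic, $A_{s+1}\ne(v-\xi)A_{s-1}$ for all $s$. This
is a path without backtracking in the tree of lattices, so the module
$A_{-h}/A_h$ is cyclic \cite[II.1.1]{Serre}. The same is true for $B$.

Put $E_{s,t}=A_s\cap B_t$, $|s|,|t|\le h$. By cyclicity these are all the
lattices between $E_{-h,-h}$ and $E_{h,h}$. Each of them is some
$A^\pm_{|s|}\cap B^\pm_{|t|}$ multiplied by powers of $v-\xi$ and $v-\eta$.
These scalars are admissible, so by Lemma \ref{l1}
\begin{equation}
E_{s,t}\text{ is good}\iff|s|+|t|\ge h.\label{diamond}
\end{equation}
Write $E_{-h,-h}=m_0\C[z]$ and $E_{h,h}=m_0m\C[z]$, where $m$ is admissible
of degree $4h=2n$. Choose a polynomial $\gamma\in\Gamma$ with this matrix
and with $\Delta$ proportional to $(x-u)^n(y-u)^n$. The flags for $\gamma$
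are the chains $m_0^{-1}E_{s,t}$ along monotone paths from $(-h,-h)$ to
$(h,h)$. A flag is good exactly when its path stays in the region
(\ref{diamond}).

Such a path passes either through $(0,-h)$ and $(h,0)$, or through $(-h,0)$
and $(0,h)$. In the first case the first and the last roots are $(x,y)$. In
the second case they are $(y,x)$. The two paths along the boundary of the
square are good. By Lemma \ref{l3}(b) they give words $w,w'$ of the two
types with the invariant $\gamma$, and by Theorem \ref{t1} $w-w'$ is a
relation.

Consider the linear functional that equals $1$ on the words of the class
$[w]$ with the first root $x$, and $0$ on all other words. By Theorem
\ref{t1} the ideal in question is spanned by differences of two words of
the same class, obtained from each other by a move or by a change of a
subword of length less than $n$. Such a change keeps the first or the last
root, and so keeps the type. Thus the functional vanishes on the ideal. It
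equals $1$ on $w-w'$, and the theorem follows.

\section{Finite-dimensional representations.}

Let $\Sigma\subset\C^*$ be a finite set. A {\it $\Sigma$-word} is a word
with $x_i^N\notin\Sigma$ for all $i$. Let $\Gamma_\Sigma\subset\Gamma$ be
the subgroup where $m$ is regular on $\Sigma$ and $\Delta$ has no zeros or
poles $u$ with $u^N\in\Sigma$.

\begin{proposition}\label{p2}
Every element of $\Gamma_\Sigma$ has the form $\Phi(w)\Phi(g)^{-1}$ with
$\Sigma$-words $w,g$. Every multiplicative map $\sigma$ from
$\Sigma$-words to a group which respects the moves I and II factors through
a unique homomorphism of $\Gamma_\Sigma$. In particular, the group defined
by the letters and the moves I and II is $\Gamma$.
\end{proposition}

Indeed, for the letter $\big((a,b,c,d),(b,a,d,c)\big)$ we have
$m=(c^Nd^N-va^Nb^N)\cdot1$ and $\Delta=(cd-uab)^2$. Multiplying by such
letters, we make a given $\gamma\in\Gamma_\Sigma$ polynomial. Take any
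composition series $E_i$ from $\C[z]$ to $m\C[z]$, and choose a
$\Sigma$-word $g$ by Lemma \ref{l4}. Then (\ref{flag}) is a good flag for
$\gamma\Phi(g)$, and Lemma \ref{l3}(b) gives the first statement.

By Theorem \ref{t2}, $\sigma(w)$ depends only on $\Phi(w)$. By the first
statement, for any $\Sigma$-words $g,g'$ there are $\Sigma$-words $h,h'$
with $\Phi(gh)=\Phi(g'h')$. This is the Ore condition, so the rule
$\Phi(w)\Phi(g)^{-1}\mapsto\sigma(w)\sigma(g)^{-1}$ is well defined and
multiplicative. The proposition is proved.

Let $\cal B$ be the algebra generated by the letters subject to the moves I
and II. We call its finite-dimensional representation $\rho$ {\it
algebraic} if $\rho(p_1,p_2)$ is a Laurent polynomial in the eight
parameters. For example, $Q_k(\,\cdot\,;u)$ is algebraic for any $k$ and
$u$, and so are all its subquotients. We exclude the representation in which
all the letters act by zero.

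\begin{theorem}\label{t4}
The irreducible algebraic representations of $\cal B$ are exactly
\begin{equation}
\rho(p_1,p_2)=(a_1a_2)^{n_a}(b_1b_2)^{n_b}(d_1d_2)^{n_d}\;q(x_1)\,q(x_2)\,
\bigotimes_{j=1}^{J}\Sym^{l_j}m(v_j).\label{rep}
\end{equation}
Here $m=m_1m_2$, the numbers $n_a,n_b,n_d$ are integers, $q$ is a nonzero
Laurent polynomial, $J\ge0$, the points $v_j\in\C^*$ are distinct, and
$l_j\ge1$. These data are unique up to the sign of $q$ and the order of the
pairs $(v_j,l_j)$.
\end{theorem}

The proof is given in Appendix \ref{appD}. The dimension of (\ref{rep}) is
$\prod(l_j+1)$. The two homogeneity relations of \cite{BOU} for the length
$k$ hold if and only if
$$
n_a+n_b+n_d+N\sum_jl_j=k .
$$
This describes all irreducible algebraic representations of the algebra
introduced in \cite[Section 6]{BOU}. By Theorem \ref{t1}, the
representation (\ref{rep}) factors through $\cal Q$ if and only if $N$
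divides $n_a$.

{\bf Note.} Although $\cal B$ lacks the relations of Theorem \ref{t3}, they
hold in all its irreducible algebraic representations for the pairs of
words constructed in Section 5.3, since (\ref{rep}) depends only on $\Phi$.
The matrix part of (\ref{rep}) has the familiar form of an irreducible
finite-dimensional module over the $sl_2$ loop algebra \cite{Chari}.

\section{Discussion.}

Theorems \ref{t1}--\ref{t3} concern the relations common to all chains. For
a fixed length $k$ there are further relations, because the space of states
is finite-dimensional. Theorem \ref{t4} gives the possible form of the
composition factors of this space. We have not determined which $q$, $v_j$
and $l_j$ occur for a given $k$, or compared the loop group
$\Gamma_\Sigma$ with the symmetry generators of \cite{DFM} and \cite{VMY}.

The relations of Theorem \ref{t3} involve multiple roots. It would be
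interesting to find a minimal set of generators of the ideal of relations,
and to describe the reducible indecomposable representations of $\cal B$.

Proposition \ref{p1} applies without change to the trigonometric $sl_n$
$R$-matrices. The factorization argument of Sections 4 and 5 uses the
explicit exchanges of \cite{BOU}. Its extension to $sl_n$ and to the
elliptic case is left for the future.

\section*{Appendices.}
\appendix

\section{The central elements.}\label{appA}

We recall why (\ref{centre}) holds for both parities of $N$. The formulae
for $A(u)$ and $D(0)$ follow because the free term of (\ref{L}) is lower
triangular and the leading coefficient is upper triangular. For a letter a
direct multiplication gives
$$
L_{i2}(u)L_{j1}(u/\omega)-L_{i1}(u)L_{j2}(u/\omega)
=\epsilon_{ij}\,\Delta(u)Z,
$$
where $\epsilon_{21}=-\epsilon_{12}=1$ and $\epsilon_{11}=\epsilon_{22}=0$.
This identity is multiplicative, which gives the formula for the quantum
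determinant.

For $i=j$ the identity shows that the product
$\prod_{s=0}^{N-1}(L_w)_{ik_s}(u\omega^{-s})$ is symmetric in
$k_0,\dots,k_{N-1}$. On the other hand, for a letter the $q$-binomial
theorem gives
$$
\prod_{s=0}^{N-1}\big(L_{1l}+tL_{2l}\big)(u\omega^{-s})
=m_{1l}(u^N)+t^Nm_{2l}(u^N).
$$
So in the product of the $(i,l)$ entries of $L_wL$ only the terms with all
$k_s$ equal survive. The first formula in (\ref{centre}) follows by
induction on the length.

\section{Lattices and flags.}\label{appB}

{\bf Proof of Lemma \ref{l1}.} An admissible $m$ of degree $j$ raises the
degree of every polynomial by exactly $j$ and preserves its order of
vanishing at $z=0$. Also $m(0)$ is invertible. Hence $m\C[z]$ is a good
lattice of codimension $j$.

Conversely, let $E$ be good. Then $E\cap P_{j+1}$ and $E\cap zP_{j+1}$ are
lines. Let $f_1,f_2$ span them. The coefficients of $1$ and $z^j$ in $f_1$,
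and of $z^{j+1}$ in $f_2$, are nonzero by the definition. If the coefficient
of $z$ in $f_2$ were zero, then $f_2/v$ would lie in $E\cap P_j$, because
$v$ is invertible modulo $E$. So the matrix with the columns $f_1,f_2$ is
admissible. Its image lies in $E$ and has the same codimension.

A product of admissible matrices is admissible. If $m,m'$ are admissible
and $m'\C[z]\subset m\C[z]$, then $m^{-1}m'$ is polynomial, shifts all
degrees by the same number and preserves the order at zero. So it is
admissible. This gives the remaining statements.

\medskip
{\bf Proof of Lemma \ref{l2}.} Let $j$ be the codimension of $E$, and let
$U$ be $P_{j+i}$ or $zP_{j+i}$. The condition $E^i\cap U=0$ is open, so it is
enough to satisfy it by one chain for each of the two $U$.

The map $U\to\C[z]/E$ is onto. This is clear if $E$ is good. If $i\ge j$,
it holds because $E\supset\pi(v)\C[z]$, where $\pi$ is the characteristic
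polynomial of $v$ on $\C[z]/E$, which has degree $2j$ in $z$ and
$\pi(0)\ne0$. Thus $\dim E\cap U=i$.

Suppose that $E^{s-1}$ is chosen. Let $f$ be a nonzero element of
$E^{s-1}\cap U$ of the least degree. It does not lie in
$(v-\eta_s)E^{s-1}$, since otherwise $f/(v-\eta_s)$ would be such an element
of a smaller degree. Choose a line in the plane
$E^{s-1}/(v-\eta_s)E^{s-1}$ that misses the image of $f$, and let $E^s$ be
its preimage. The dimension of the intersection with $U$ drops by one. After
$i$ steps it is zero.

\medskip
{\bf Proof of Lemma \ref{l3}.} (a) Any two composition series of a module
of finite length are connected by changes of one term. This follows by
induction: if $E_1\ne E_1'$, one passes through a series containing
$E_1\cap E_1'$. Each such change is a step. So every flag is connected with
a flag on one fixed series in which equal eigenvalues of $v$ are
consecutive. On that series the steps which keep $E_i$ permute arbitrarily
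the roots with equal $N$-th powers.

(b) Lemma \ref{l1} gives a factorization $m=m_1\cdots m_{2n}$ along the
flag. We extract $N$-th roots of the entries so that $x_i$ are the
prescribed roots. The resulting word has the matrix $m$, and its
$\Delta,\beta,\delta$ differ from the required ones by $N$-th roots of
unity. For $N$-th roots of unity $\zeta,\zeta',\zeta''$ the substitution
\begin{equation}
M_{2n-1}\to M_{2n-1}\diag(\zeta,1),\qquad
M_{2n}\to M_{2n}\diag(\zeta',\zeta'')\label{zeta}
\end{equation}
keeps the flag and $m$. It multiplies $(\Delta,\beta,\delta)$ by
$(\zeta\zeta'\zeta'',\zeta',\zeta'')$, so it removes the discrepancy.

(c) The new flag gives a factorization $m_im_{i+1}=m_i'm_{i+1}'$ in which
$\det m_i'$ vanishes at $x_{i+1}^N$. We denote the $N$-th powers of the
parameters by capital letters. Using the diagonal factor on the right of
$m_i'$, we make $A_i'=A_{i+1}$ and $B_i'=B_{i+1}$. Then the condition on the
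determinant gives $C_i'=\lambda C_{i+1}$, $D_i'=\lambda^{-1}D_{i+1}$ for some
$\lambda\ne0$. The diagonal entries of the product fix $A_iA_{i+1}$,
$B_iB_{i+1}$, $C_iC_{i+1}$ and $D_iD_{i+1}$. So $m_i',m_{i+1}'$ are given by
(\ref{ex}) with $\Lambda^N=\lambda$. The off-diagonal entries give
(\ref{Lam}).

(d) By Lemma \ref{l1}, gauge moves make $m_i'=m_i$ for all $i$. Then the
entries of $M_i'$ and $M_i$ differ by $N$-th roots of unity $\zeta_{kl}$.
Since $x_i'=x_i$, we have $\zeta_{11}\zeta_{22}=\zeta_{12}\zeta_{21}$, so
$\zeta_{kl}$ is a product of a row factor and a column factor. Thus, up to
gauge moves, the second word is
$$
t_0M_1t_1M_2\cdots M_{2n}t_{2n},\qquad t_i\text{ diagonal},\quad t_i^N=1 ,
$$
where each $t_i$ is absorbed in a neighbouring matrix.

By (c), equation (\ref{Lam}) is solvable at every position. This property
depends only on the $m_i$ and survives gauge moves. We perform the exchange
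with $\Lambda$ and then with $\omega\Lambda$. As a result $c_i,d_{i+1}$ are
multiplied by $\omega$ and $d_i,c_{i+1}$ by $\omega^{-1}$. Up to a gauge
move this is
$$
M_i\to\diag(1,\omega)^{-1}M_i,\qquad M_{i+1}\to M_{i+1}\diag(1,\omega).
$$
Using these operations and scalar gauge moves, we remove
$t_0,\dots,t_{2n-2}$ one after another and make $t_{2n-1}=\diag(\zeta,1)$.
Now the two words differ by (\ref{zeta}). Their invariants are equal, so
$\zeta=\zeta'=\zeta''=1$.

\medskip
{\bf Proof of Lemma \ref{l4}.} The conditions are open in $g$, so we need
only one $g$ that satisfies them. We add the good lattice $m\C[z]$ to the
family and fix the points $\eta_s$. Every $E$ in the family has codimension
at most $2n\le2r$ and coincides with $\C[z]$ locally at each $\eta_s$. By
Lemma \ref{l2}, the conditions hold for generic lines $\ell_s$. In
particular the lattices $(m\C[z])(\{1,\dots,s\})$ are good. By Lemma
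\ref{l1} they equal $m\mu_1\cdots\mu_s\C[z]$ with admissible $\mu_s$ of
degree $1$. Extracting $N$-th roots of the entries of the $\mu_s$, we get a
word $g$ with these lines.

\section{One value of the spectral parameter.}\label{appC}

We prove Proposition \ref{p1}. We expand (\ref{RLL}) near equal arguments.
The first order of this expansion is Sutherland's equation \cite{Suth}.

Write $L(u_0e^x)=L[x]=\sum_jL_jx^j$. Let ${\cal A}_j\subset\End U$ be the
unital algebra generated by the entries of $L_0,\dots,L_j$. By Burnside's
theorem ${\cal A}_j=\End U$ for large $j$. By the Cayley--Hamilton theorem,
a unital algebra that contains the entries of $L_0$ also contains those of
$L_0^{-1}$.

We claim that ${\cal A}_{j+1}$ is generated by ${\cal A}_j$ and one element
$T$ with $[T,{\cal A}_j]\subset{\cal A}_j$. We write $\equiv$ for entrywise
congruence modulo ${\cal A}_j$ and modulo $y^{j+1}$. The coefficient of
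$x^{j+1}$ in (\ref{RLL}), taken at $u=u_0e^x$, $u'=u_0e^y$, gives
\begin{equation}
\check R(e^{-y})\,L_{j+1}\otimes L[y]\equiv
L[y]\otimes L_{j+1}\,\check R(e^{-y}).\label{cong}
\end{equation}
At $y=0$ we get $(L_{j+1})_{ab}(L_0)_{cd}\equiv(L_0)_{ab}(L_{j+1})_{cd}$.
Contracting with $L_0^{-1}$ on the right and on the left, we find
$$
L_{j+1}\equiv L_0T,\qquad L_{j+1}\equiv T'L_0,
$$
where $T=(L_{j+1}L_0^{-1})_{11}$ and $T'=(L_0^{-1}L_{j+1})_{11}$. The first
congruence implies $T'\equiv T$. Thus $T$ and ${\cal A}_j$ generate
${\cal A}_{j+1}$, and $TL_0\equiv L_0T$.

We substitute $L_{j+1}\equiv TL_0$ in the left side of (\ref{cong}) and
$L_{j+1}\equiv L_0T$ in the right side. Then we use (\ref{RLL}) at $x=0$ and
cancel the invertible series $\check R(e^{-y})$. The result is
$$
[\,T,\;L[y]\otimes L_0\,]\equiv0 .
$$
The elements of ${\cal A}_j$ whose commutator with $T$ lies in ${\cal A}_j$
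form a unital subalgebra. It contains the entries of $L_0$, hence of
$L_0^{-1}$, and the entries of $L_s\otimes L_0$ for $s\le j$. So it is the
whole of ${\cal A}_j$, and the claim is proved.

Now suppose that ${\cal A}_{j+1}=\End U$. In characteristic zero a
derivation of a finite-dimensional algebra preserves its radical. So the
proper subspace $({\rm rad}\,{\cal A}_j)U$ is invariant under $T$ and
${\cal A}_j$, and must be zero. Hence ${\cal A}_j$ is semisimple, and its
derivation $[T,\cdot\,]$ is inner. Thus $T=b+c$, where $b\in{\cal A}_j$ and
$c$ commutes with ${\cal A}_j$. Then $c$ commutes with $\End U$ and is a
scalar, so ${\cal A}_j=\End U$. Descending in $j$, we obtain
${\cal A}_0=\End U$.

For the second statement suppose that $\tilde L$ and $L$ agree up to the
order $x^j$, and let $Y=\tilde L_{j+1}-L_{j+1}$. Subtracting the two
relations (\ref{RLL}), we get $Y\otimes L_0=L_0\otimes Y$. As above,
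$Y=TL_0=L_0T$ for an operator $T$. It commutes with ${\cal A}_0$, so it is a
scalar. The solution $(1-Tx^{j+1})\tilde L$ agrees with $L$ to the next
order. By induction $\tilde L=fL$ for a scalar power series $f$. It is
rational in $u$ because $L$ and $\tilde L$ are polynomial.

\section{The classification of representations.}\label{appD}

We prove Theorem \ref{t4}. Let $\rho$ be an irreducible algebraic
representation in a space $W$. The use of root subgroups in part 3 follows
the idea of Borel and Tits \cite{BT}.

\medskip
{\bf 1. A generic letter is invertible.} We first observe that for a
generic exchange the pair $(p_i,p_i')$ is generic. Indeed, given $p=p_i$ and
$p'=p_i'$, put $p_{i+1}=(a',b',\Lambda^{-1}c',\Lambda d')$. In capital
letters equation (\ref{Lam}) becomes
$$
\Lambda^N(DB'-BD')=AC'-CA'\quad\text{or}\quad
\Lambda^N(AD'-DA')=CB'-BC'
$$
for odd and even $i$ respectively, and it is generically solvable. Since the
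hypersurface (\ref{Lam}) is irreducible, at its generic point the old word,
the new word and this pair are all generic.

The generic rank of $\rho(w)$ does not increase with the length of $w$. So
it is constant starting from some length $n_0\ge1$. For a generic $w$ of
length $n_0+1$, the image $W(w)$ of $\rho(w)$ equals the image for its first
$n_0$ letters. Thus $W(w)$ is a rational function of $p_1,\dots,p_{2n_0}$
with values in a Grassmannian.

Suppose that it depends only on $p_1,\dots,p_i$. The exchange at $i$ keeps
$\rho(w)$ and replaces $p_i$ by an independent generic $p_i'$. So $W(w)$
does not depend on $p_i$ either. By descending induction $W(w)$ is a
constant subspace $W_0$, and $\rho(p_1,p_2)W_0=W_0$ for a generic letter.

Hence $W_0$ is invariant. If $W_0=0$, all long words act by zero. Then the
sum of the images of the letters is a proper invariant subspace, so all
letters act by zero. This case was excluded. So $W_0=W$, and a generic letter
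is invertible.

\medskip
{\bf 2. The singular letters.} The nonzero Laurent polynomial
$\chi=\det\rho$ satisfies
$$
\chi(p_1,p_2)\chi(p_3,p_4)=\chi(p_1,p_2')\chi(p_3',p_4)
$$
for the exchange at the position $2$. The pair $(p_2,p_2')$ is generic, so
the functions $\chi(\cdot,p_2)$ are all proportional. Thus
$\chi=\chi_1(p_1)\chi_2(p_2)$.

The gauge moves show that $\chi_1$ and $\chi_2$ are eigenfunctions of the
left and right multiplications of $M$ and $\bar M$ by diagonal matrices.
Each of them is therefore a monomial times a Laurent polynomial in
$cd/(ab)$. So there is a finite set $\Sigma\subset\C^*$ such that $\rho$ is
invertible on all $\Sigma$-words. By Proposition \ref{p2}, $\rho$ extends to
$\Gamma_\Sigma$. It is irreducible there, because $\Sigma$-letters are dense.

\medskip
{\bf 3. The restriction to the loop group.} Let $\cal O$ be the ring of
rational functions of $v$ that are regular on $\Sigma\cup\{0,\infty\}$. It
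is a semilocal principal ideal domain. Let $\cal J$ be the ideal of
functions vanishing on this set. Denote by $K\subset\Gamma_\Sigma$ the
normal subgroup where $\Delta=\beta=\delta=1$. It consists of all
$m\in SL_2({\cal O})$ such that $m(0)$ is lower unipotent and $m(\infty)$ is
upper unipotent. The quotient $\Gamma_\Sigma/K$ is abelian.

We use the following remark. Let $H$ be a connected linear algebraic group,
and $H\to GL(W)$ an abstract homomorphism whose graph is a countable union of
constructible sets. Then it is a morphism. Indeed, since $\C$ is uncountable,
one of these sets projects onto a set containing a dense open $H'\subset H$.
Since $H'H'=H$, the graph is the product of this set with itself. A
constructible subgroup is closed, and a bijective homomorphism of complex
algebraic groups is an isomorphism.

Let $e_+(f)$, $f\in{\cal O}$, $f(0)=0$, and $e_-(f)$, $f\in{\cal O}$,
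$f(\infty)=0$, be the upper and lower elementary matrices. They lie in $K$.
For fixed lengths, the triples $(s,w,g)$ with $\Sigma$-words $w,g$ and
$e_\pm(sf)\Phi(g)=\Phi(w)$ form a variety. On it
$\rho(e_\pm(sf))=\rho(w)\rho(g)^{-1}$ is a regular function. By Proposition
\ref{p2} these varieties cover all $s\in\C$. So the remark applies, and
$$
\rho(e_\pm(sf))=\exp\big(sY_\pm(f)\big),
$$
where $Y_\pm(f)$ is linear in $f$.

Every unit $t\in{\cal O}$ has the form $t(u^N)=\prod_j\Delta(\omega^ju)$, so
$\diag(t,1)$ is the matrix of an element of $\Gamma_\Sigma$. Conjugation by
it shows that the kernels of $Y_\pm$ are stable under multiplication by
units. The units span $\cal O$, so the kernels are ideals. They have finite
codimension, hence contain ${\cal J}^a$ for some $a\ge1$.

Let $m\in K$ and $m\equiv1\pmod{{\cal J}^{2a}}$. Then
$m=e_-(f_1)\diag(t,t^{-1})e_+(f_2)$ with $f_1,f_2,t-1\in{\cal J}^{2a}$. We
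write $t=1+ff'$ with $f,f'\in{\cal J}^a$ and use
$$
\diag(t,t^{-1})=e_-(-f'/t)\,e_+(f)\,e_-(f')\,e_+(-f/t).
$$
It follows that $\rho(m)=1$. So $\rho|_K$ factors through the image $H$ of
$K$ in $SL_2({\cal O}/{\cal J}^{2a})$.

The last group is generated by elementary matrices, so $SL_2({\cal O})$ maps
onto it. Hence $H$ is the algebraic subgroup given by the two conditions at
$0$ and $\infty$. It is an extension of $\prod_{v\in\Sigma}SL_2(\C)$ by a
connected unipotent group. The graph of $\rho$ over $H$ is the union of the
images of the varieties $\{(w,g):\Phi(w)\Phi(g)^{-1}\in K\}$. By the remark,
$\rho$ is algebraic on $H$.

The subgroup $\{m\in K:\ m|_\Sigma=1\}$ is normal in $\Gamma_\Sigma$ and has
a unipotent image in $H$. Its fixed vectors form a nonzero invariant
subspace, so it acts trivially. Thus $\rho|_K$ is an algebraic
representation of $\prod_{v\in\Sigma}SL_2(\C)$.

\medskip
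{\bf 4. The scalar factor.} Let $\rho_0=\bigotimes_j\Sym^{l_j}m(v_j)$,
$v_j\in\Sigma$, be an irreducible constituent of $\rho|_K$. The same formula
defines $\rho_0$ on $\Gamma_\Sigma$. The abelian group $\Gamma_\Sigma/K$ acts
on ${\rm Hom}_K(\rho_0,\rho)$ and has an eigenvector there. By
irreducibility this eigenvector is an isomorphism, and
$$
\rho=\theta(\Delta,\beta,\delta)\,\rho_0
$$
for a character $\theta$. On $\Sigma$-letters $\theta$ is a regular function,
since $\rho$ and $\rho_0^{-1}$ are regular.

For a letter $\Delta=a_1a_2b_1b_2(x_1-u)(x_2-u)$, and the five quantities
$a_1a_2$, $b_1b_2$, $d_1d_2$, $x_1$, $x_2$ can be prescribed independently.
Therefore
$$
\theta=\theta_0(a_1a_2,b_1b_2,d_1d_2)\,\theta_1(x_1,x_2).
$$
Here $\theta_0$ is a regular character of $(\C^*)^3$, that is, a monomial.
The rational function $\theta_1(x_1,x_2)$ is the value of $\theta$ on
$\big((x_1-u)(x_2-u),1,1\big)$. It satisfies
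$$
\theta_1(x_1,x_2)\,\theta_1(x_0,x_0)=\theta_1(x_1,x_0)\,\theta_1(x_2,x_0).
$$
Fixing $x_0$, we get $\theta_1=q(x_1)q(x_2)$ with a rational $q$.

For any $p_1$ and generic $p_2$ we have $m(v_j)\ne0$, because
$m_1(v_j)\ne0$ and $m_2(v_j)$ is invertible. So a pole of $q$ in $\C^*$ would
be a pole of $\rho$. Thus $q$ is a Laurent polynomial, and we obtain
(\ref{rep}).

\medskip
{\bf 5. The converse.} Formula (\ref{rep}) extends to words as a
multiplicative function of $\Phi$, so it defines an algebraic representation
of $\cal B$. Let $\Sigma$ contain the $v_j$ and the $N$-th powers of the
nonzero zeros of $q$. Then $\rho$ extends to $\Gamma_\Sigma$, and its
restriction to $K$ is an irreducible representation of
$\prod_{v\in\Sigma}SL_2(\C)$. A subspace invariant under the letters is
invariant under $\Gamma_\Sigma$, so $\rho$ is irreducible.

To compare two such representations we take one $\Sigma$ for both. The
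restriction to $K$ determines the pairs $(v_j,l_j)$. After that the scalar
factor is determined, and it gives $n_a,n_b,n_d$ and $\pm q$. The theorem is
proved.

\begin{thebibliography}{99}
\bibitem{Korff} C.~Korff, Auxiliary matrices for the six-vertex model at
roots of 1 and a geometric interpretation of its symmetries,
math-ph/0302002.
\end{thebibliography}

\end{document}
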